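\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The Synge G-Method in bounded regions]{The Synge G-Method in Bounded Regions: Null Energy, Light Cones, Wormholes, Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{indented}
\item[]
\end{indented}

\begin{abstract}
Choosing a metric and reading off its matter tensor (the Synge G-method) often gives matter that violates the null energy condition. We prove that this always happens when the method is used to alter any vacuum spacetime in a small enough region, unless the result is isometric to the original. The alteration may be arbitrarily large, may change the topology, and may contain closed timelike curves.

The same holds for compact regions of any size in anti-de Sitter spacetime, in the Kerr exterior with $|a|\le m$, and in the maximally extended Schwarzschild and Schwarzschild--anti-de Sitter wormholes. An explicit deformation of Taub space shows that it does not hold for all compact regions of all vacuum spacetimes.

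The proof rests on a conservation theorem in which the null energy condition replaces Hawking's dominant energy condition: matter cannot first appear along a bounded part of a generator of a convex null hypersurface.
\end{abstract}

\section{Introduction}

Any Lorentzian metric solves the Einstein Field Equations (``EFE'') if the matter tensor is defined to be whatever the equations require. This is Synge's G-method \cite{Synge}. Ellis and Garfinkle \cite{EG} argue that the matter so obtained often has $\rho+p<0$, and that phantom energy and traversable wormholes are unphysical for this reason.

The word ``often'' cannot be replaced by ``always'' without a restriction. If a metric obeys the null energy condition strictly on an open set, so do all sufficiently small changes of it supported there. But a natural use of the method starts from empty space, or from a black hole, and inserts some desired geometry for a finite time. We show that for this use, in a wide class of regions, ``always'' is correct, whatever the inserted geometry is meant to do.

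The paper is arranged as follows: \S2, The Synge Trick in a Bounded Region, which states the main theorem; \S3, A Conservation Theorem for Null Energy; \S4, Rigidity of the Vacuum; \S5, Wormholes and Black Holes; \S6, Limits of Rigidity.

\section{The Synge Trick in a Bounded Region}

We define the alterations considered (\S2.1), recall what is known about them (\S2.2), and state the result (\S2.3).

\subsection{Modifications and convex optical functions}

Spacetimes are smooth, connected, time-oriented and of dimension $n\geq3$. The named exact solutions have $n=4$. The EFE are
\begin{equation}
G_{ab}+\Lambda g_{ab}=\kappa T_{ab},\qquad \kappa>0,
\end{equation}
and \textit{vacuum} means $T_{ab}=0$, for any value of $\Lambda$. The \textit{null energy condition} (NEC) is that $T_{ab}q^aq^b\ge0$ for all null $q^a$. For a perfect fluid it reads $\rho+p\ge0$.

Let $(M,g)$ be vacuum and let $D\subset M$ be compact. A \textit{modification of $M$ in $D$} is a spacetime $(M',g')$, a compact set $D'\subset M'$, and an isometry
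\[
\Psi:M\setminus D\to M'\setminus D'
\]
preserving time orientation. We require that a sequence in $M\setminus D$ leaves every compact subset of $M$ if and only if its image leaves every compact subset of $M'$. Thus $D$ is cut out and an arbitrary compact piece is glued in. The simplest case is $M'=M$, with $g'=g$ outside $D$. A modification in $D$ is also one in any larger compact set.

The G-method assigns to $g'$ a conserved tensor $T'$, which vanishes outside $D'$. The modification is \textit{trivial} if there is an isometry $M\to M'$ that equals $\Psi$ outside a compact set. In that case $T'=0$.

An \textit{optical function} is a smooth function $u$ for which $k^a=-\nabla^au$ is nonzero, null and future-directed. The integral curves of $k$, called generators, are affinely parametrised null geodesics. A prime on a function or tensor along them denotes $\nabla_k$. On the screen $k^\perp/k$ the null second fundamental form $\chi=\nabla k$ and the expansion $\theta={\rm tr}\,\chi=\nabla_ak^a$ obey
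\begin{equation}\label{eq:ray}
\chi'=-\chi^2-{\cal R},\qquad \theta'=-{\rm tr}\,\chi^2-R_{ab}k^ak^b,
\end{equation}
where ${\cal R}$ is the tidal matrix. We call $u$ \textit{convex} if $\chi$ is positive definite. The model is $u=t-r$ in Minkowski spacetime.

Finally, a point outside $D$ is \textit{free} if some past-inextendible causal curve from it misses $D$.

\subsection{What is known?}

Earlier results are of three kinds.
\begin{itemize}
\item Hawking's conservation theorem \cite{Hawking70,HE,Carter,Minguzzi} shows that matter cannot appear from vacuum in a causally well behaved region. It assumes the dominant energy condition. The NEC is much weaker, and does allow matter to appear from nothing (\S6).
\item Topological censorship \cite{FSW} and the theorems on superluminal travel and warp drives \cite{Olum,SSV} derive a violation of the NEC from a particular property or form of the metric. So do the results on topology change and time machines \cite{Tipler,Hawking92}. They do not exclude a modification that does none of these things.
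\item Galloway's null splitting theorem \cite{Galloway}, and related arguments \cite{Chrusciel,PW}, give rigidity of Minkowski spacetime under the NEC together with global hypotheses. They use complete null lines, along which the tidal curvature must vanish, and such lines are not available in a general vacuum.
\end{itemize}
One might even expect a curved vacuum to be flexible. On a spatial slice with non-static metric, any small compactly supported change of the scalar curvature can be realised by a compactly supported change of the metric \cite{Corvino}. A black hole background is also reported to lessen the energy condition violations of warp drives \cite{GZ}.

\subsection{The main theorem}

\begin{theorem}\label{th:main}
Let $(M,g)$ be vacuum. Every modification of $M$ in $D$ that satisfies the NEC is trivial in each of the following cases.
\begin{itemize}
\item[(a)] $M$ is stably causal, there is a convex optical function on a neighbourhood of $D$, and every point outside $D$ is free.
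\item[(b)] $M$ is arbitrary and $D$ lies in a sufficiently small neighbourhood of a given point. The neighbourhood depends only on $g$.
\item[(c)] $M$ is the maximally extended Schwarzschild or Schwarzschild--anti-de Sitter spacetime with $m>0$, and $D$ is any compact set.
\item[(d)] $M$ is Minkowski spacetime, anti-de Sitter spacetime, or the Kerr exterior $r>r_+$ with $|a|\le m$, and $D$ is any compact set.
\end{itemize}
\end{theorem}

No symmetry, smallness, completeness, causality or genericity condition is placed on $g'$. In particular, in these regions no wormhole, time machine or warp bubble can be opened and closed again, leaving the outside unchanged, without violating the NEC. The Minkowski case overlaps with the third group of results above. We know of no earlier result giving (a), (b), (c) or the Kerr case of (d).

\section{A Conservation Theorem for Null Energy}

We state the conservation theorem (\S3.1), prove it (\S3.2), and apply it to dark energy (\S3.3). In this section the EFE are not used.

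\subsection{Where can matter first appear?}

\begin{theorem}\label{th:cons}
Let $T_{ab}$ be smooth, symmetric and conserved, and let it satisfy the NEC. Let $u$ be an optical function near an embedded generator segment $\gamma:[s_1,s_2]\to\{u=0\}$. Suppose that $\chi>0$ and $R_{ab}k^ak^b\ge0$ on $\gamma$. If $T$ vanishes on $\{u<0\}$ and near both endpoints of $\gamma$, then it vanishes near all of $\gamma$.
\end{theorem}

As in Hawking's proof, we contract $T$ with a vector field $\xi$ and integrate. The exponential weight and the bending of the hypersurface are borrowed from the theory of unique continuation \cite{Hormander}. The new difficulty is that the NEC allows any multiple of $g_{ab}$ to be added to $T_{ab}$, so it does not control the energy density. We therefore need a $\xi$ that preserves volume exactly, and whose deformation tensor is nevertheless positive definite.

\subsection{Proof of Theorem \ref{th:cons}}

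\textit{Step 1: algebra.} Let $S_{ab}$ be positive definite as a quadratic form, with $g^{ab}S_{ab}=0$. We claim that $T^{ab}S_{ab}\ge0$, with equality only if $T_{ab}$ is a multiple of $g_{ab}$.

Since $S$ is definite, it is diagonal in some $g$-orthonormal coframe $e^0,\dots,e^{n-1}$. Its entries satisfy $S_i>0$ and $S_0=\sum_{i\ge1}S_i$. Hence
\[
S=\frac12\sum_{i\ge1}S_i\left[(e^0+e^i)^2+(e^0-e^i)^2\right],
\]
and the NEC gives the inequality. Suppose equality holds. For null $q$ and small $\epsilon>0$, the tensor $S_{ab}-\epsilon q_aq_b$ is still definite and traceless, so $T^{ab}q_aq_b\le0$. Thus $T$ vanishes on the null cone, and is a multiple of $g$.

\textit{Step 2: bending the hypersurface.} Take coordinates $(s,u,y^A)$ near $\gamma$ with $k=\partial_s$ and $y=0$ on $\gamma$. For small $\delta>0$, the method of characteristics gives an optical function $w$ near $\gamma$, close to $u$, with $w=u+\delta|y|^2$ on $s=s_1$.

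This $w$ depends smoothly on $\delta$. The linearised eikonal equation is $k(\partial_\delta w)=0$, so $\partial_\delta w=|y|^2$ at $\delta=0$. The generators with $y=0$ are common to $u$ and $w$, so $w-u$ and its gradient vanish on $y=0$. Hence $w=u+\delta|y|^2+O(\delta^2|y|^2)$. Fix $\delta$ so small that $w$ is convex along $\gamma$ and
\begin{equation}\label{eq:bend}
w\ge u+\frac{\delta}{2}|y|^2 .
\end{equation}

From now on $k,\chi,\theta$ refer to $w$. By (\ref{eq:ray}), $\theta'<0$ on $\gamma$. Choose a thin closed coordinate box $B$ around $\gamma$ on which $\chi>0$ and $\theta'<0$, with $T=0$ near the faces $s=s_1,s_2$. On the support of $T$ we have $u\ge0$. So by (\ref{eq:bend}), for small $\varepsilon>0$ the set $B\cap{\rm supp}\,T\cap\{w\le\varepsilon\}$ is compact in the interior of $B$, and $w\geq0$ on it.

\textit{Step 3: the vector field.} Let $\alpha>0$ solve $\alpha'=-\theta\alpha/2$. Complete $k$ to a null frame $(l,e_A,k)$ with $k\cdot l=-1$. Put $x=\varepsilon-w$, so that $\nabla x=k$. Let $F(x)=e^{-1/x}$ for $x>0$ and $F(x)=0$ otherwise. Define
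\[
A^{ab}=\alpha(l^ak^b-k^al^b),\qquad z^a=\nabla_bA^{ab},
\]
\begin{equation}
\xi^a=\nabla_b(FA^{ab})=F_x\,\alpha k^a+Fz^a .
\end{equation}
Because $A$ is antisymmetric, $\nabla_a\xi^a=0$. So $S_{ab}=\nabla_{(a}\xi_{b)}$ is traceless. Explicitly,
\begin{equation}\label{eq:S}
S_{ab}=F_{xx}\,\alpha k_ak_b+F_x\left[\alpha\nabla_ak_b+k_{(a}\nu_{b)}\right]+F\,\nabla_{(a}z_{b)},
\end{equation}
where $\nu=\nabla\alpha+z$. Since $\nabla_ak_b$ is symmetric and $k_aA^{ab}=-\alpha k^b$,
\begin{equation}
k\cdot z=-\nabla_b(\alpha k^b)=-\frac12\theta\alpha,\qquad k\cdot\nu=-\theta\alpha .
\end{equation}
The generators are geodesic, so
\[
k^ak^b\nabla_az_b=(k\cdot z)'=\alpha\left(\frac14\theta^2-\frac12\theta'\right).
\]

For $x>0$ we have $F/F_x=x^2$ and $F_{xx}/F_x=(1-2x)/x^2$. Evaluate (\ref{eq:S}) in the basis $(xl,\,k/x,\,e_A)$, recalling that $\nabla_ak_b$ annihilates $k$. This gives
\begin{equation}\label{eq:matrix}
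\frac{S}{\alpha F_x}=\left(\begin{array}{ccc}1&\theta/2&0\\ \theta/2&\theta^2/4-\theta'/2&0\\0&0&\chi_{AB}\end{array}\right)+O(x),
\end{equation}
uniformly on $B$. The upper block has determinant $-\theta'/2>0$. So if $\varepsilon$ is small, $S$ is positive definite wherever $0<x\le\varepsilon$.

\textit{Step 4: integration.} By Step 2, the current $T^{ab}\xi_b$ on $B$ has compact support in the interior of $B$. Therefore
\[
0=\int_B\nabla_a(T^{ab}\xi_b)=\int_BT^{ab}S_{ab}.
\]
By Steps 1 and 3 the integrand is non-negative, and it follows that $T_{ab}=\mu g_{ab}$ on $B\cap\{w<\varepsilon\}$. Conservation makes $\mu$ constant near $\gamma$, and it vanishes at the endpoints. \hfill$\Box$

\subsection{Dark energy}

\begin{corollary}
Let $u$ be a convex optical function with $R_{ab}k^ak^b\ge0$. A conserved tensor that satisfies the NEC and has compact support in the domain of $u$ is zero.
\end{corollary}

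\textit{Proof.} Otherwise take a point of the support where $u$ is least. On the support $\theta$ is bounded and $\theta'$ is bounded above by a negative constant. So the generator through the point leaves the support in both directions. It is embedded, because $\theta$ is strictly monotonic along it. Theorem \ref{th:cons} gives a contradiction. \hfill$\Box$

Consider a separately conserved dark energy component that differs from a cosmological constant only in such a compact region. Subtracting the constant, we see that it must be phantom somewhere, in the sense that it violates the NEC. In an expanding, spatially flat FLRW universe with $\dot H\le0$, every compact set qualifies: use the future light cones of a distant comoving worldline.

\section{Rigidity of the Vacuum}

We sweep a family of null hypersurfaces through $D$ (\S4.1), and deduce Theorem \ref{th:main}(a) and (b) (\S4.2). Ahead of the moving front nothing is known about $g'$. On the front, however, it agrees with $g$ to all orders, so the front is convex for $g'$ too. This is why no smallness assumption is needed.

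\subsection{The sweep}

\begin{proposition}\label{pr:sweep}
Let $M$ be vacuum and stably causal, and consider a modification in $D$ that satisfies the NEC. Let $u:W\to(-\infty,c_1)$, with $c_1\le\infty$, be a convex optical function on an open set, such that $D\cap\{u\le c\}$ is compact for every $c<c_1$. Suppose that a point outside $D$ is free whenever it lies in $W$, or has a neighbourhood isometric to a neighbourhood of a point of $D$. Then $\Psi$ extends to a local isometry $\Phi:(M\setminus D)\cup W\to M'$ with $\Phi(D\cap W)\subset D'$.
\end{proposition}

\textit{Proof.} We use three standard facts.
\begin{itemize}
\item Local isometries on a connected set that agree to first order at one point coincide.
\item A causal curve in $M$ that is confined to a compact set has an endpoint.
\item $u$ does not increase along past-directed causal curves, and is constant only along generators.
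\end{itemize}
By the last two, a past-inextendible causal curve starting in $D\cap\{u\le c\}$ leaves $D$, and does so while still in $\{u\le c\}$.

Write $W_c=\{u<c\}$, $N_c=\{u=c\}$ and $\Omega_c=(M\setminus D)\cup W_c$. Every component of $\Omega_c$ meets $M\setminus D$. So an extension of $\Psi$ to a local isometry on $\Omega_c$ is unique if it exists, and it preserves time orientation. It exists for very negative $c$, where $\Omega_c=M\setminus D$. By uniqueness there is a largest $c\le c_1$ for which it exists. Call the extension $\Phi$.

\textit{Step 1: $\Phi(D\cap W_c)\subset D'$.} Suppose $\Phi(p)=\Psi(q)$, with $p\in D\cap W_c$ and $q\notin D$. Then $q$ is free. Let $\sigma$ be a past-inextendible causal curve from $q$ that misses $D$. It leaves every compact set, so $\Psi\circ\sigma$ has no past endpoint.

Lift $\Psi\circ\sigma$ through $\Phi$, starting at $p$. If the maximal lift stayed in $D$, it would have an endpoint in the compact set $D\cap\{u\le u(p)\}\subset\Omega_c$. Then either the lift could be continued or $\Psi\circ\sigma$ would have an endpoint. So the lift leaves $D$. Outside $D$ it coincides with $\sigma$, since $\Psi$ is injective. Uniqueness of lifts now gives $p=q$, a contradiction.

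It follows that $\Phi$ maps the part of $\Omega_c$ in any compact subset of $M$ into a compact subset of $M'$. It remains to prove $c=c_1$, so suppose $c<c_1$.

\textit{Step 2: $\Phi$ is smooth up to $N_c$.} Measure lengths with auxiliary Riemannian metrics, and let $p\in D\cap N_c$. Suppose $d\Phi$ is unbounded along a sequence $p_j\to p$ in $W_c$. A Lorentz transformation of large norm strongly contracts some null vector. So there are past-directed null vectors $v_j$ at $p_j$, of unit length, with $d\Phi(v_j)\to0$. We may assume $v_j\to v$.

The geodesic with initial velocity $v$ reaches a point outside $D$ at some parameter $t_0$, while remaining in $W$. For large $j$, the geodesics with initial velocity $v_j$ therefore stay in $W_c$ up to $t_0$, and end near that point. There $\Phi=\Psi$, so the final velocities of their images are bounded away from zero. But the images are geodesics that start in a compact set with velocities tending to zero, so their velocities at $t_0$ also tend to zero. This contradiction shows that $d\Phi$ is bounded near $p$.

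Hence $\Phi$ extends continuously to $N_c$. The isometry equation
\[
\partial_a\partial_b\Phi^i=\Gamma^e_{ab}\,\partial_e\Phi^i-\Gamma'^i_{jh}(\Phi)\,\partial_a\Phi^j\partial_b\Phi^h
\]
then bounds all higher derivatives. So $\Phi$ is smooth on $\{u\le c\}$, with $\Phi^*g'=g$ there.

\textit{Step 3: there is no matter at the front.} The generator through $p\in D\cap N_c$ leaves $D$ in both directions. Take a segment $\gamma:[s_1,s_2]\to N_c$ of it that contains $p$ and has endpoints outside $D$.

Extend $\Phi$ from $\{u\le c\}$, in any smooth way, to a local diffeomorphism $\tilde\Phi$ near $\gamma$. Put $\tilde g=\tilde\Phi^*g'$ and $\tilde T=\tilde\Phi^*T'$. Then $\tilde g=g$ on $\{u\le c\}$. The tensor $\tilde T$ is conserved and satisfies the NEC for $\tilde g$. It vanishes on $\{u<c\}$, and also near the endpoints of $\gamma$, since these are mapped outside $D'$.

Solve the eikonal equation of $\tilde g$ with data $u$ on a hypersurface transverse to $\gamma$. The solution $\tilde u$ equals $u$ on $\{u\le c\}$, where the characteristics are unchanged, and exceeds $c$ on the other side. On $\gamma$ it has the same $\chi$ as $u$, and $\tilde R_{ab}k^ak^b=0$. By Theorem \ref{th:cons}, $\tilde g$ is vacuum near $\gamma$.

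\textit{Step 4: the isometry crosses the front.} Call a point of $\gamma$ \textit{regular} if near it there is an isometry $\Theta$ from $g$ to $\tilde g$ that is the identity on $\{u\le c\}$. Regularity is an open condition. It holds at $\gamma(s_1)$, with $\Theta=\tilde\Phi^{-1}\circ\Psi$. Suppose $q$ is the first point of $\gamma$ that is not regular.

Work in a small neighbourhood of $q$, with a time coordinate for both metrics, and take a slice $P$ just to the past of $q$. The causal past of $q$ is the same for both metrics, since it lies in $\{u\le c\}$. It meets $P$ in a compact set $C$, which lies in $\{u<c\}$ except for one earlier point of $\gamma$. That point is regular, so $\Theta$ is defined near all of $C$.

Let $P_0$ be a small connected open neighbourhood of $C$ in $P$. Then $\Theta(P_0)$ is $C^1$-close to $P$ and is acausal. The hypersurfaces $P_0$ and $\Theta(P_0)$ carry the same vacuum initial data. Their domains of dependence, for $g$ and $\tilde g$ respectively, are open and globally hyperbolic (\cite{ONeill}, chapter 14), and both contain $q$.

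By the theorem of Choquet-Bruhat and Geroch \cite{CBG,Sbierski}, all globally hyperbolic vacuum developments of given data embed isometrically in one maximal development, compatibly with the data. Call the two embeddings $\iota$ and $\tilde\iota$. They agree to first order on $P\cap I^-(q)$. Hence they agree on the part of $I^-(q)$ to the future of $P$, and by continuity at $q$. So $\tilde\iota^{-1}\circ\iota$ is an isometry from $g$ to $\tilde g$ near $q$. It is the identity on part of $I^-(q)$, and therefore on $\{u\le c\}$ near $q$. Thus $q$ is regular after all.

We conclude that $\tilde\Phi\circ\Theta$ extends $\Phi$ from $W_c$, isometrically, to a neighbourhood of $p$. At points of $N_c\setminus D$ such an extension is given by $\Psi$.

\textit{Step 5: patching.} Choose $\varepsilon_0>0$ with $c+\varepsilon_0<c_1$, and a compact neighbourhood $K\subset W$ of $D\cap\{u\le c+\varepsilon_0\}$. Cover $K\cap N_c$ by domains of local extensions that are flow boxes of one timelike vector field across $N_c$. Each component of an overlap then meets $W_c$, so the extensions agree on overlaps.

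Near $\partial K\cap N_c$, which misses $D$, the resulting map equals $\Psi$. For small $\varepsilon>0$ we can therefore continue it by $\Psi$ outside $K$, and obtain a local isometry on $W_{c+\varepsilon}$. It equals $\Psi$ on all of $W_{c+\varepsilon}\setminus D$. Indeed each point of this set in $K$ is free, and so is joined within the set to a point outside $K$.

This extends $\Phi$ to $\Omega_{c+\varepsilon}$, contrary to the choice of $c$. \hfill$\Box$

\subsection{Arbitrary vacuum backgrounds}

\textit{Proof of Theorem \ref{th:main}(a).} Take $W\supset D$ and $c_1=\infty$. Proposition \ref{pr:sweep} gives a local isometry $\Phi:M\to M'$ that extends $\Psi$, with $\Phi(D)\subset D'$. By the definition of a modification $\Phi$ is proper, so it is a covering map. Each point outside $D'$ has exactly one preimage. Hence $\Phi$ is an isometry. \hfill$\Box$

\textit{Proof of Theorem \ref{th:main}(b).} Let $p$ be the given point. Choose a timelike curve passing through a point $o\neq p$ of the past light cone of $p$, close to $p$. Label the future light cones of the points of this curve by the proper time $u$ of their vertices. At small affine distance $s$ from a vertex, $\chi=s^{-1}{\bf 1}+O(s)$. So $u$ is a convex optical function near $p$, and we may set $u(p)=0$.

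Replace $M$ by a small stably causal neighbourhood of $p$, with coordinates $(u,y)$ centred at $p$ whose lines $y={\rm const}$ are timelike. Enlarge $D$ to the box $\{|u|\le\varepsilon,\ |y|\le\varepsilon\}$. Points with $|u|>\varepsilon$ are free along their generators, and points with $|y|>\varepsilon$ are free along the coordinate lines. Now (a) applies, and the isometry it gives extends by $\Psi$ to the whole spacetime. \hfill$\Box$

\section{Wormholes and Black Holes}

Here we prove Theorem \ref{th:main}(c) (\S5.1) and (d) (\S5.2).

\subsection{Can an Einstein--Rosen bridge be altered?}

Topological censorship says that the Schwarzschild wormhole cannot be made traversable while the NEC holds. Theorem \ref{th:main}(c) says that it cannot be changed at all in a compact region. The same is true of the anti-de Sitter wormhole used in discussions of ``ER = EPR'' \cite{MS}.

Let $U,V$ be Kruskal coordinates increasing to the future, so that $r$ is a decreasing function of $UV$. Let $r_h$ be the horizon radius. Enlarge $D$ to
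\[
D=\{|U|\le L,\ |V|\le L,\ r_1\le r\le r_2\},\qquad r_1<r_h<r_2 .
\]
On $W=\{U<0\}$ the radius increases along the generators of $u=U$, so $\chi=(r'/r){\bf 1}>0$.

Points with $|U|>L$ or $|V|>L$ are free along radial null geodesics. Points with $r>r_2$ are free along static worldlines. Points of the white hole with $r<r_1$ are free along any past-directed causal curve. The remaining points outside $D$ lie in the black hole and have $r<r_1$. They are not in $W$, and the invariant
\[
R_{abcd}R^{abcd}=48m^2/r^6+8\Lambda^2/3
\]
is larger at them than anywhere on $D$. So Proposition \ref{pr:sweep} applies, with $c_1=0$.

It applies in the same way to $\{V<0\}$, and by time reversal to $\{U>0\}$ and $\{V>0\}$. The four extensions agree on their overlaps, since these are connected quadrants that meet $M\setminus D$. Together they define a local isometry $\Phi$ everywhere except on the bifurcation sphere $U=V=0$.

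Step 2 of \S4.1 did not use convexity. It shows that $\Phi$ is smooth up to the boundary of each of the four half-spaces. Adjacent half-spaces overlap in a quadrant that reaches the bifurcation sphere, so the limits of all derivatives agree there. Thus $\Phi$ is a local isometry on all of $M$, with $\Phi(D)\subset D'$. The covering argument of \S4.2 finishes the proof of (c). \hfill$\Box$

\subsection{Can the field of a rotating black hole be altered?}

In Minkowski and anti-de Sitter spacetime, choose static coordinates whose centre misses $D$, and let $u$ be retarded time. Then $\chi=r^{-1}{\bf 1}$. Enlarge $D$ to
\begin{equation}\label{eq:box}
D=\{u_1\le u\le u_2,\ r_1\le r\le r_2\}.
\end{equation}
Points with $r\notin[r_1,r_2]$ are free along static worldlines. The other points outside $D$ are free along their generators, continued along the centre. So (a) applies.

For the Kerr exterior the same argument works, with zero angular momentum observers in place of static ones, provided there is a convex optical function $u=t-r_*(r,\vartheta)$. We now show that there is.

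Use Boyer--Lindquist coordinates, with $\Sigma=r^2+a^2\cos^2\vartheta$ and $\Delta=r^2+a^2-2mr$. Pretorius and Israel \cite{PI} constructed null hypersurfaces $t-r_*(r,\vartheta)={\rm const}$ that are asymptotically round, and proved that they have no caustics for $r>0$. So $u=t-r_*$ is an optical function on the exterior. Its generators have unit energy and zero angular momentum, and obey
\begin{eqnarray}
\Sigma r'=Q,\qquad &Q^2=(r^2+a^2)^2-a^2\lambda\Delta,\\
\Sigma\vartheta'=P,\qquad &P^2=a^2(\lambda-\sin^2\vartheta),
\end{eqnarray}
with $Q>0$ and $P\cos\vartheta\ge0$. Here $\lambda=\sin^2\vartheta_*$ is constant on each generator, $\vartheta_*$ being its polar angle at infinity.

\begin{proposition}
Let $|a|\le m$ and $f=(r^2+a^2+2ma^2/r)^{1/2}$. Throughout $r>r_+$, the Pretorius--Israel cones satisfy $\chi\ge(f'/f){\bf 1}>0$.
\end{proposition}

\textit{Proof.} The Weyl tensor is of type D, with $|\Psi_2|=m\Sigma^{-3/2}$. If $l_\pm$ are its principal null vectors, normalised by $l_+\cdot l_-=-1$, then the Carter constant of a generator is $a^2\lambda=2\Sigma(k\cdot l_+)(k\cdot l_-)$. The tidal matrix therefore has eigenvalues $\pm E$, where (compare \cite{Marck})
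\begin{equation}
E=6|\Psi_2|(k\cdot l_+)(k\cdot l_-)=3ma^2\lambda\,\Sigma^{-5/2}.
\end{equation}

We first show that $f''\ge Ef$ along each generator. Direct differentiation gives
\begin{eqnarray}
ff_r=r-ma^2/r^2>0,\label{eq:f1}\\
r^2f^2f_{rr}=a^2\left[(r+3m)f_r+3mf/r\right]\ge0,\label{eq:f2}
\end{eqnarray}
where the sign in (\ref{eq:f1}) follows from $r>r_+\ge m\ge|a|$. Since $\Delta>0$ and $\lambda\le1$,
\[
Q^2\ge(r^2+a^2)^2-a^2\Delta=r^2f^2 .
\]
Differentiating $r'=Q/\Sigma$ along a generator gives
\[
\Sigma^3r''=2r(r^2+a^2)P^2+2a^2PQ\sin\vartheta\cos\vartheta-a^2\lambda\left[(r-m)\Sigma+4mr^2\right].
\]
The first two terms are non-negative and $\Sigma\ge r^2$, so $\Sigma^2r''\ge-a^2\lambda(r+3m)$. Using (\ref{eq:f2}),
\begin{eqnarray}
\Sigma^2f''&=&Q^2f_{rr}+\Sigma^2r''f_r\ \ge\ \lambda\left[r^2f^2f_{rr}-a^2(r+3m)f_r\right]\nonumber\\
&=&3ma^2\lambda f/r\ \ge\ \Sigma^2Ef .
\end{eqnarray}

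Now put $b=f'/f>0$ and $X=\chi-b{\bf 1}$. We have shown that $b'+b^2\ge E$. So (\ref{eq:ray}) gives $X'\le-X^2-2bX$ in a parallel frame, and hence
\begin{equation}\label{eq:mono}
(f^2X)'\le0 .
\end{equation}

It remains to find the limit at infinity. Let $\tau=\int_r^\infty dr/Q=r^{-1}+O(r^{-3})$. Along a generator, $\vartheta_{\tau\tau}=-a^2\sin\vartheta\cos\vartheta$, with $\vartheta=\vartheta_*$ and $\vartheta_\tau=0$ at $\tau=0$. Also $d\varphi/dr=2mar/(\Delta Q)$. So $\vartheta$ and $\varphi$ are smooth functions of $1/r$ and of their limiting values, from which they differ by $O(r^{-2})$. On a section $r={\rm const}$ of a cone, $dt=P\,d\vartheta$ with $P=O(r^{-1})$.

The metric of the section, in the limiting angles, is therefore $r^2(d\Omega^2+r^{-2}h)$, with $h$ smooth in $1/r$. Since $r'=1+O(r^{-2})$, we get $\chi=r^{-1}{\bf 1}+O(r^{-3})$. Likewise $b=r^{-1}+O(r^{-3})$. So $f^2X\to0$ at infinity, and (\ref{eq:mono}) gives $X\ge0$ along the whole generator. The result holds on the axis by continuity. \hfill$\Box$

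This completes the proof of Theorem \ref{th:main}.

\section{Limits of Rigidity}

We close with two examples, which show that the geometric hypotheses cannot simply be dropped. Both have $\Lambda=0$, and both satisfy the weak energy condition as well as the NEC.

The first shows that the sign of $\chi$ matters in Theorem \ref{th:cons}. Near $v=0$, $r=r_0$ take
\[
g=-e^{2\psi}dv^2+2e^\psi dv\,dr+r^2d\Omega^2,\qquad \psi_r=F\left(v-(r-r_0)^2\right),
\]
with $\psi(v,r_0)=0$ and $F$ as in \S3.2. In the frame with $e_0=e^{-\psi}\partial_v$ and $e_1=e_0+\partial_r$, the matter tensor is diagonal:
\[
\rho=0,\qquad \kappa p_r=2\psi_r/r,\qquad \kappa p_\perp=\psi_r/r+\psi_r^2+\left[e^{-\psi}-2(r-r_0)\right]F_x .
\]
Both pressures are non-negative near $(0,r_0)$. The metric is flat for $v\le0$, and the matter touches the ingoing cone $v=0$, on which $\chi<0$, only at $r=r_0$. So matter can appear from nothing at a single point of a generator of a concave null hypersurface.

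The second shows that Theorem \ref{th:main} fails for some compact regions of a globally hyperbolic vacuum spacetime. On $(-1,1)\times S^3$ take
\[
g=-\frac{dr^2}{h}+h\,(d\psi+2\cos\vartheta\,d\varphi)^2+(1+r^2)\,d\Omega^2,
\]
\[
h=\frac{1-r^2}{1+r^2}-\varepsilon\,\eta(r).
\]
For $\varepsilon=0$ this is Taub space. In general the matter tensor is diagonal and linear in $\varepsilon$. The pressure along the fibres is $-\rho$, and
\begin{eqnarray}
\kappa\rho=\varepsilon\left[\frac{(1-r^2)\eta}{(1+r^2)^2}-\frac{r\eta_r}{1+r^2}\right],\\
\kappa(\rho+p_\perp)=\frac\varepsilon2\left(\eta_{rr}+q\eta\right),\qquad q=\frac{2(3-r^2)}{(1+r^2)^2}>0 .
\end{eqnarray}
The function $Y=(3-6r^2-r^4)/(1+r^2)$ solves $Y_{rr}+qY=0$. It decreases from $3$ to $-2$ as $|r|$ goes from $0$ to $1$.

Let $\beta\ge0$ be a smooth even function, supported in $[-1,1]$, with integral one. Put
\[
N(Y)=\int_{-\infty}^Y(Y-s)\beta(s)\,ds,\qquad \eta=N(Y(r)).
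\]
Then $N$, $N_Y$, $N_{YY}$ and $N-YN_Y$ are all non-negative, and $\eta$ has compact support in $(-1,1)$. Hence for $\varepsilon>0$ we have $\rho\ge0$, with $\kappa\rho=3\varepsilon$ at $r=0$, and
\[
\eta_{rr}+q\eta=N_{YY}Y_r^2+q\,(N-YN_Y)\ge0 .
\]
For small $\varepsilon$ we also have $h>0$. This is a nontrivial modification of Taub space in a compact slab. Matter obeying the weak energy condition appears throughout the universe and then disappears, leaving the original vacuum.

We have not characterised all the regions that are rigid, and we do not know whether the freeness condition in Theorem \ref{th:main}(a) is needed. Theorem \ref{th:main} concerns alterations of a vacuum that are bounded in both space and time. It does not address the instability of eternal traversable wormholes conjectured in \cite{EG}.

\end{document}
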